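\documentclass[12pt]{amsproc}
\usepackage[english]{babel}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[section]
\newtheorem*{tmP}{Pontryagin's theorem}
\newtheorem*{tmS}{Shkalikov's theorem}
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[tm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\oA}{\overline A}
\newcommand{\col}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}

\title[Dissipative operators in a Krein space]{Dissipative operators in a
Krein space. A short proof of the invariant subspace theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Shkalikov's theorem on maximal nonnegative
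invariant subspaces of a dissipative operator matrix in a Krein space whose
upper right entry is compact relative to the lower right one. The proof
covers operators that are not maximal dissipative, the location of the
spectrum of the restriction, and the necessity of maximality for that
location. It uses the contraction mapping principle, one weak limit, and
Hurwitz's theorem for a finite determinant. Pontryagin's theorem and its
generalizations are not used. The hypothesis on the lower left entry of the
matrix is not needed.
\end{abstract}
\begin{flushleft}
UDC 517.98
\end{flushleft}
\maketitle

\section{Introduction}

We begin by fixing the terminology. Let $\cH=\cH^+\oplus\cH^-$ be a
separable complex Hilbert space, let $P_\pm$ be the orthogonal projections
onto $\cH^\pm$, and put $J=P_+-P_-$. With the form $[x,y]=(Jx,y)$, the space
$\cH$ is a \emph{Krein space}; it is a \emph{Pontryagin space} if one of the
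summands has finite dimension. Vectors are written as columns with components
$x_\pm=P_\pm x$. A subspace is \emph{nonnegative} if $[x,x]\ge0$ on it, and
\emph{maximal nonnegative} if it lies in no larger nonnegative subspace. A
\emph{contraction} is an operator of norm at most~$1$.

An operator $B$ in a Hilbert space is \emph{dissipative} if
$\Re(Bx,x)\le0$ on its domain $\cD(B)$, and \emph{$m$-dissipative} if,
moreover, it has no proper dissipative extension. We need the following
textbook facts about a densely defined dissipative operator $B$
(see \cite{Ph}, \cite[Ch.~V, \S\,3.10]{Ka}). It is closable, and its closure
is dissipative. If $B$ is closed, then it is $m$-dissipative exactly when
$B-1$ is surjective. An $m$-dissipative $B$ has the open right half-plane in
its resolvent set $\rho(B)$, satisfies $\|(B-t)^{-1}\|\le1/t$ for $t>0$, and
has a densely defined adjoint. An operator $A$ is called dissipative
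($m$-dissipative) \emph{in the Krein space} if $JA$ has this property
in~$\cH$.

Throughout, $A$ has a dense domain $\cD(A)=\cD^+\oplus\cD^-$, where
$\cD^\pm\subset\cH^\pm$. It is therefore given by a matrix
\begin{equation}\label{matrix}
 A=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix},
\end{equation}
all of whose entries may be unbounded. Its closure is denoted by $\oA$.

The subject goes back to the following result \cite{Po}.

\begin{tmP}
If $\dim\cH^+<\infty$, then every operator that is self-adjoint with respect
to $[\cdot,\cdot]$ has a maximal nonnegative invariant subspace on which its
spectrum lies in the closed upper half-plane.
\end{tmP}

Langer \cite{La} and Krein \cite{Kr} allowed $\dim\cH^+=\infty$ at the cost
of a compactness condition on $A_{12}$. Krein, Langer and Azizov then passed
to dissipative operators; see \cite{AI} for this theory and \cite{Sh99} for a
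direct proof of Azizov's theorem. These results assume that
$\cH^+\subset\cD(A)$. Shkalikov relaxed that assumption in \cite{Sh04}, and
then obtained the following statement \cite[Theorem~2.1]{Sh07}.

\begin{tmS}
Let the operator \eqref{matrix} be dissipative in the Krein space, and
suppose that, for some $\mu$ with $\Re\mu<0$,
\begin{itemize}
\item[(i)] $-A_{22}$ is $m$-dissipative in $\cH^-$;
\item[(ii)] $(A_{22}-\mu)^{-1}A_{21}$ has a bounded closure;
\item[(iii)] $G(\mu)=A_{12}(A_{22}-\mu)^{-1}$ is compact.
\end{itemize}
Then $\oA$ has a maximal nonnegative invariant subspace. It has one on which
its spectrum lies in the closed left half-plane if and only if $\oA$ is
$m$-dissipative in the Krein space.
\end{tmS}

The proof in \cite{Sh07} describes $\oA$ by a Frobenius--Schur factorization
and builds a Riesz basis in the domain of the Schur complement. It applies
the Krein--Langer--Azizov theorem to Galerkin approximations and takes two
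successive limits in a Riccati equation. The spectrum is located with the
analytic Fredholm theorem.

Short arguments are known in more special situations. Krein's \cite{Kr} rests
on the Schauder--Tychonoff theorem and reaches unbounded operators through
the Cayley transform. That transform needs $\rho(\oA)\ne\varnothing$, which
may fail under (i)--(iii) even for a diagonal matrix. Lomonosov's elementary
argument, presented in \cite{KST}, gives existence for bounded operators and
does not address the spectrum. Later work on unbounded operators includes
\cite{AG,Py,LT}. We have not had access to the texts of \cite{AG,LT}, and we
claim no priority for the removal of condition~(ii) below.

\emph{Our purpose is to prove the whole of Shkalikov's theorem by a short
argument that relies on no earlier invariant subspace theorem.} We replace
$\oA$ by the contraction $W$ defined by $W(\oA-J)=\oA+J$. Its upper right
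entry is compact. For $rW$ with $r<1$, a single linear problem in $\ell^2$
yields both the subspace and the spectral bound, and we then let $r\to1$.
One decomposition of $\cH$, formula \eqref{sum}, settles all questions about
domains.

The ingredients have known sources. The operator $W$ is the
Potapov--Ginzburg transform (see \cite{AI}) of the Cayley transform of $\oA$,
the latter being understood as a linear relation. The problem in $\ell^2$ is
the Lyapunov--Perron construction of a stable subspace. Weak compactness of
the operator ball was combined with a compact corner by Krein \cite{Kr}.
Approximation by strictly dissipative problems occurs in
\cite{Sh04,Sh07,KST}. Lemma~\ref{small}, and the idea of carrying the spectral
condition through the limit by analyticity, come from \cite{Sh04,Sh07}. Our
determinant is of Weinstein--Aronszajn type \cite[Ch.~IV, \S\,6]{Ka}.

\section{Existence of invariant subspaces}

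As in \cite{Sh07}, a closed subspace $\cL$ is called \emph{$\oA$-invariant}
if $\cD(\oA)\cap\cL$ is dense in $\cL$ and is mapped by $\oA$ into $\cL$. The
restriction $\oA|_\cL$, with domain $\cD(\oA)\cap\cL$, is then a closed
operator in $\cL$. Here is the result to be proved.

\begin{tm}\label{main}
Let the densely defined operator \eqref{matrix} be dissipative in the Krein
space. Suppose that $-A_{22}$ is $m$-dissipative in $\cH^-$ and that
$G(\mu)=A_{12}(A_{22}-\mu)^{-1}$ is compact for some $\mu$ with $\Re\mu<0$.
Then there is a maximal nonnegative $\oA$-invariant subspace $\cL$. It can be
chosen so that
\[
 \sigma(\oA|_\cL)\subset\{\lambda:\Re\lambda\le0\}
\]
if and only if $\oA$ is $m$-dissipative in the Krein space.
\end{tm}

Four lemmas precede the proof. The first two are known, and we include their
proofs for completeness. The other two concern bounded operators only.

\begin{lem}\label{graph}
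The maximal nonnegative subspaces are exactly the graphs
$\cL_K=\{h+Kh:h\in\cH^+\}$ of contractions $K:\cH^+\to\cH^-$.
\end{lem}

\begin{proof}
On a nonnegative subspace $\|x_-\|\le\|x_+\|$, so it is the graph of a
contraction defined on a part of $\cH^+$. Extending this contraction by
continuity, and by zero on the orthogonal complement, we place the subspace
in some $\cL_K$. Each $\cL_K$ is nonnegative, and any larger subspace
contains a nonzero vector of $\cH^-$.
\end{proof}

\begin{lem}\label{small}
Under the hypotheses of Theorem~\ref{main}, the operators $G(-t)$, $t>0$, are
compact, and $\|G(-t)\|\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
We have $G(-t)=G(\mu)E_t$, where the operators
$E_t=1-(\mu+t)(A_{22}+t)^{-1}$ are uniformly bounded for $t\ge1$. For $y$ in
the dense set $\cD(A_{22}^*)$,
\[
 E_t^*y=(A_{22}^*+t)^{-1}(A_{22}^*-\overline\mu)y\to0 .
\]
Thus $E_t^*\to0$ strongly. As $G(\mu)^*$ is compact,
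$\|E_t^*G(\mu)^*\|\to0$.
\end{proof}

\begin{lem}\label{strict}
Let $W$ be an operator on $\cH$ with $\|W\|\le r$, where $0<r<1$. Then there
are a contraction $K:\cH^+\to\cH^-$ and an operator $T$ on $\cH^+$ such that
$\sup_n\|T^n\|<\infty$ and
\begin{equation}\label{KT}
 W\col{h}{KTh}=\col{Th}{Kh},\qquad h\in\cH^+.
\end{equation}
\end{lem}

\begin{proof}
Given $h\in\cH^+$, we look for square summable sequences $x_n\in\cH^+$,
$y_n\in\cH^-$ with
\begin{equation}\label{bvp}
 x_0=h,\qquad \col{x_{n+1}}{y_n}=W\col{x_n}{y_{n+1}},\quad n\ge0 .
\end{equation}
The left-hand columns form the unknown
$v=(x_{n+1}+y_n)_{n\ge0}\in\ell^2(\cH)$. The right-hand side is an affine
function of $v$ with Lipschitz constant at most $r$. Hence \eqref{bvp} has a
unique solution, and this solution is linear in $h$. Taking squared norms in
\eqref{bvp} and summing over $n$, we get
$\|v\|^2\le r^2(\|h\|^2+\|v\|^2-\|y_0\|^2)$, that is,
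\begin{equation}\label{energy}
 (1-r^2)\|v\|^2+r^2\|y_0\|^2\le r^2\|h\|^2 .
\end{equation}
Put $Kh=y_0$ and $Th=x_1$. By \eqref{energy}, $K$ is a contraction. The
shifted sequences $(x_{n+1})$, $(y_{n+1})$ solve \eqref{bvp} with $Th$ in
place of $h$. By uniqueness, $x_n=T^nh$ and $y_n=KT^nh$ for all $n$. Now
\eqref{energy} bounds the powers of $T$, and the equation with $n=0$
in \eqref{bvp} is \eqref{KT}.
\end{proof}

\begin{lem}\label{limit}
Let $W=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be a
contraction on $\cH^+\oplus\cH^-$, with $b$ compact and $\|b\|<1$. Then there
is a contraction $K:\cH^+\to\cH^-$ such that $T=(1-bK)^{-1}a$ satisfies
\eqref{KT} and $1-zT$ is invertible for $|z|<1$.
\end{lem}

\begin{proof}
Take $0<r_j<1$ with $r_j\to1$, and let $K_j,T_j$ be given by
Lemma~\ref{strict} for $r_jW$. The two rows of \eqref{KT} read
\begin{equation}\label{rows}
 T_j=(1-r_jbK_j)^{-1}r_ja,\qquad K_j=r_j(c+dK_jT_j).
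\end{equation}
After passing to a subsequence, $K_j$ converges in the weak operator topology
to a contraction $K$. Since $b$ is compact, $bK_j\to bK$ strongly. The
identity $X_j^{-1}-X^{-1}=X_j^{-1}(X-X_j)X^{-1}$ shows that inversion
preserves strong convergence when the inverses are uniformly bounded. Hence
$T_j\to T=(1-bK)^{-1}a$ strongly, and so
$K_jT_j=K_j(T_j-T)+K_jT\to KT$ weakly. Therefore $K=c+dKT$. Together with
$T=a+bKT$, this is \eqref{KT}.

It remains to consider $1-zT$. The operators
\[
 M_j(z)=1-r_j(za+bK_j)=(1-r_jbK_j)(1-zT_j)
\]
are invertible for $|z|<1$, because the powers of $T_j$ are bounded. We must
prove the same for $M(z)=1-za-bK=(1-bK)(1-zT)$. Fix $0<s<1$, and choose an
orthogonal projection $P$ of finite rank in $\cH^+$ with $\|(1-P)b\|<1-s$.
Put
\[
 N_j(z)=1-r_j\bigl(za+(1-P)bK_j\bigr),\qquad N(z)=1-za-(1-P)bK .
\]
In the disc $|z|<s$ the Neumann series shows that these operators have
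holomorphic inverses, bounded uniformly in $j$ and $z$. Hence
$N_j(z)^{-1}\to N(z)^{-1}$ strongly. The operator
\[
 M_j(z)N_j(z)^{-1}=1-r_jPbK_jN_j(z)^{-1}
\]
is triangular with respect to $\ran P\oplus\ker P$, and its second diagonal
block is the identity. Thus $M_j(z)$ is invertible exactly when the
determinant
\[
 \Delta_j(z)=\det\bigl(M_j(z)N_j(z)^{-1}|_{\ran P}\bigr)
\]
is nonzero. The same holds for $M(z)$ and the determinant $\Delta(z)$ formed
from $M$ and $N$. In $|z|<s$ the functions $\Delta_j$ are holomorphic,
uniformly bounded and free of zeros. They converge to $\Delta$ pointwise,
hence locally uniformly. Also $\Delta(0)\ne0$, since $M(0)=1-bK$ is
invertible. By Hurwitz's theorem, $\Delta$ has no zeros in $|z|<s$. As $s<1$
was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Replacing $A$ by $A/t$ with $t>0$ changes neither the hypotheses nor the
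conclusions, and it turns $G(-1)$ into $G(-t)$. By Lemma~\ref{small} we may
therefore assume that $G=A_{12}(A_{22}+1)^{-1}$ is compact and
$\|G\|\le1/4$.

\emph{Step 1. The contraction $W$.}
Put $U=\oA-J$ and $V=\oA+J$. Since $JU=J\oA-1$, the operator $\oA$ is
$m$-dissipative in the Krein space exactly when $\ran U=\cH$. In any case,
\[
 \|Vx\|^2-\|Ux\|^2=4\Re[\oA x,x]\le0,\qquad x\in\cD(\oA).
\]
So $Ux\mapsto Vx$ is a contraction on $\ran U$. Extend it by continuity, and
by zero on $(\ran U)^\perp$, to a contraction
$W=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ on $\cH$. For
$x\in\cD(\oA)$ we shall always write $p=(\oA-1)x$ and $q=(\oA+1)x$. Then
\begin{equation}\label{pq}
 x=\frac{q-p}2,\qquad \oA x=\frac{q+p}2,\qquad
 Ux=\col{p_+}{q_-},\qquad WUx=\col{q_+}{p_-}.
\end{equation}
If $y\in\cD^-$, then $w=(A_{22}+1)y$ runs over all of $\cH^-$, and
\begin{equation}\label{Uy}
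 Uy=\col{Gw}{w},\qquad P_+WUy=A_{12}y=Gw .
\end{equation}
Hence $aG+b=G$. Thus $b=(1-a)G$ is compact and $\|b\|\le1/2$.

\emph{Step 2. A decomposition of $\cH$.}
For an arbitrary contraction $K:\cH^+\to\cH^-$ put
\[
 T=(1-bK)^{-1}a,\qquad \cN_K=\{h+KTh:h\in\cH^+\}.
\]
Then $\|T\|\le2$ and $\|GKT\|\le1/2$. For $f\in\cH$, the system
$h+Gw=f_+$, $KTh+w=f_-$ reduces to the equation $(1-GKT)h=f_+-Gf_-$, so it
is solvable. By \eqref{Uy} this means that
\begin{equation}\label{sum}
 \cH=\cN_K+U\cD^- .
\end{equation}
Next, if $x$ and $\oA x$ lie in $\cL_K$, then so do $p$ and $q$, and
\eqref{pq} gives $q_+=ap_++bKq_+$. Consequently,
\begin{equation}\label{forward}
 x,\ \oA x\in\cL_K\quad\Longrightarrow\quad
 q_+=Tp_+\ \text{ and }\ Ux=p_++KTp_+\in\cN_K .
\end{equation}

\emph{Step 3. Existence.}
Let $K$ be given by Lemma~\ref{limit}, and let $\cL=\cL_K$. If
$Ux=h+KTh$ with $h\in\cH^+$, then \eqref{KT} and \eqref{pq} give $p=h+Kh$
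and $q=Th+KTh$. So for this $K$,
\begin{equation}\label{back}
 Ux\in\cN_K\quad\Longrightarrow\quad x,\ \oA x\in\cL .
\end{equation}
Take any $x\in\cD(\oA)$. By \eqref{sum} there is $y\in\cD^-$ with
$U(x-y)\in\cN_K$, and then
\[
 x-y\in\cL,\qquad \oA(x-y)\in\cL .
\]
Letting $x$ run over $\cD^+$, we see that
$P_+(\cD(\oA)\cap\cL)\supset\cD^+$. Since $P_+:\cL\to\cH^+$ is an
isomorphism, $\cD(\oA)\cap\cL$ is dense in $\cL$. If instead
$x\in\cD(\oA)\cap\cL$, then $y\in\cL\cap\cH^-=\{0\}$, so $\oA x\in\cL$.
Thus the maximal nonnegative subspace $\cL$ is $\oA$-invariant.

\emph{Step 4. The spectrum.}
Suppose that $\ran U=\cH$, and keep the subspace $\cL$ of Step~3. The map
$x\mapsto p_+$ is a bijection of $\cD(\oA)\cap\cL$ onto $\cH^+$. Indeed, it
is injective because $p_+$ determines $Ux$ by \eqref{forward}, and $Ux$
determines $x$ by \eqref{pq}. It is surjective by \eqref{back}, because
$\cN_K\subset\ran U$. For $\Re\lambda>0$ and $x\in\cD(\oA)\cap\cL$,
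formulas \eqref{pq} and \eqref{forward} give
\[
 P_+(\oA-\lambda)x=\frac{1+\lambda}2\,(1-zT)p_+,\qquad
 z=\frac{\lambda-1}{\lambda+1},\quad |z|<1 .
\]
By Lemma~\ref{limit}, $1-zT$ is invertible. Hence the closed operator
$\oA|_\cL-\lambda$ maps its domain bijectively onto $\cL$, and
$\lambda\in\rho(\oA|_\cL)$.

\emph{Step 5. Necessity.}
Let $\cL_K$ now be any maximal nonnegative $\oA$-invariant subspace on which
the spectrum lies in the closed left half-plane. Then
$1\in\rho(\oA|_{\cL_K})$, so $p_+$ runs over all of $\cH^+$ as $x$ runs over
$\cD(\oA)\cap\cL_K$. By \eqref{forward}, $\cN_K\subset\ran U$. By
\eqref{sum}, $\ran U=\cH$, which means that $\oA$ is $m$-dissipative in the
Krein space.
\end{proof}

\begin{rem}
Condition (ii) does not follow from the other hypotheses. Let
$\cH^+=\cH^-=\ell^2$, let $B$ be an unbounded self-adjoint operator, and put
\[
 A=\begin{pmatrix}-B^2&0\\B&1\end{pmatrix},\qquad
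 \cD(A)=\cD(B^2)\oplus\cH^-.
\]
Then $\Re[Ax,x]=-\|Bx_+\|^2-\Re(Bx_+,x_-)-\|x_-\|^2\le0$ and $G(\mu)=0$, so
Theorem~\ref{main} applies. However, $(A_{22}-\mu)^{-1}A_{21}$ is unbounded.
\end{rem}

\begin{rem}
Lemma~\ref{limit} uses no norm convergence of products containing $K_j$, and
such convergence is not available in general. Lemma~2.11 in the arXiv version
of \cite{Sh07} asserts that $K_jGK_j\to KGK$ in norm whenever $K_j\to K$
weakly and $G$ is compact. For an orthonormal sequence $(e_j)$, take
$G=(\cdot,e_1)e_1$ and $K_j=(\cdot,e_1)e_j+(\cdot,e_j)e_1$, $j\ge2$. Then
$K_j\to0$ weakly, while $K_jGK_j=(\cdot,e_j)e_j$ has norm~$1$. The finite
determinants $\Delta_j$ are what make strong convergence sufficient above.
\end{rem}

\end{document}
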